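\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Separating double cosets in branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a torsion Grigorchuk group $G_\omega$ is double coset separable whenever its defining sequence $\omega$ is not eventually periodic. In particular, there are finitely generated branch groups in which the product of any two finitely generated subgroups is closed in the profinite topology, which settles a question of D'Angeli and Rodaro. The property extends to all finite direct powers of these groups, and it follows that their finitely generated subgroups are conjugacy separable.
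\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, and equip it with the profinite topology, for which the cosets of the subgroups of finite index form a basis. The group $G$ is \emph{subgroup separable} if its finitely generated subgroups are closed. It is \emph{double coset separable} if $HgH'$ is closed for all finitely generated $H,H'\leq G$ and all $g\in G$. Since $HgH'=H(gH'g^{-1})g$, it is enough to require this for $g=1$. Polycyclic groups \cite{LW}, free groups \cite{GR,RZ} and surface groups \cite{Niblo} are classical examples.

A \emph{branch group} is a level-transitive group of automorphisms of an infinite, locally finite rooted tree such that, for every level, the elements supported below a single vertex of that level generate a subgroup of finite index; see \cite{BGS}. Grigorchuk and Wilson \cite{GW} proved that the first Grigorchuk group is subgroup separable. Their theorem was extended to the Gupta--Sidki $3$-group by Garrido \cite{Garrido} and to the torsion GGS groups by Francoeur and Leemann \cite{FL}. Products of subgroups behave less well. D'Angeli and Rodaro recently studied non-closed products in branch and weakly branch groups, and they ask whether there is any finitely generated branch group that is double coset separable \cite[Question~9.1]{DR}.

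We show that there is, and that examples occur in the family introduced by Grigorchuk in \cite{Gri}. Let $a$ be the automorphism of the binary tree $\{0,1\}^*$ that changes the first letter of every non-empty word. Let $B=\{1,b,c,d\}$ be the Klein four-group and let $\omega=(\omega_n)_{n\geq0}$ be a sequence in $\{b,c,d\}$. Denote by $\beta_n\colon B\to\gen a$ the homomorphism with kernel $\gen{\omega_n}$. For $s\in B$, define automorphisms $s^{(n)}$ by the recursion
\[
 s^{(n)}=\bigl(\beta_n(s),\,s^{(n+1)}\bigr),
\]
where $(g_0,g_1)$ fixes the first level and acts as $g_i$ below the vertex $i$. The group $G_\omega$ is generated by $a,b^{(0)},c^{(0)},d^{(0)}$. If each of $b,c,d$ occurs infinitely often in $\omega$, then $G_\omega$ is an infinite $2$-group of intermediate growth \cite{Gri}, and it is a branch group.

\begin{theorem}\label{t:main}
Suppose that each of $b,c,d$ occurs infinitely often in $\omega$ and that $\omega$ is not eventually periodic. Then $G_\omega$ is double coset separable.
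\end{theorem}

The torsion groups $G_\omega$ fall into continuum many isomorphism classes \cite{Gri}, and only countably many sequences are eventually periodic.

\begin{cor}
There are continuum many pairwise non-isomorphic, finitely generated, double coset separable branch groups. They can be taken to be torsion groups of intermediate growth.
\end{cor}

To prove the theorem, we describe a finitely generated subgroup, up to finite index, by equations between the sections of its elements at one level of the tree. It is aperiodicity that prevents an equation from involving two different levels, and this hypothesis cannot be removed (Proposition~\ref{p:periodic}). Membership in a product of two subgroups then becomes a system of conjugacy equations. We show that every solution of such a system in the profinite completion is a limit of solutions in the group.

\medskip

Separability properties are often lost in direct products: the square of a non-abelian free group is not even subgroup separable. This does not happen here.

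\begin{theorem}\label{t:powers}
Let $\omega$ be as in Theorem~\ref{t:main} and let $G=G_\omega$.
\begin{enumerate}
\item Every finite direct power of $G$ is double coset separable.
\item If $L$ is a finitely generated group, $\varphi,\psi\colon L\to G$ are homomorphisms and $g\in G$, then $\{\varphi(h)g\psi(h)^{-1}:h\in L\}$ is closed in $G$. In particular, every finitely generated subgroup of $G$ is conjugacy separable.
\end{enumerate}
\end{theorem}

\subsection*{Related work}
Several intermediate statements have counterparts for self-similar groups. Proposition~\ref{p:basic} is a version of the subgroup induction theorem of \cite{GW}; we prove it using labelled graphs and folding, in the manner of Stallings \cite{Sta}. Proposition~\ref{p:structure} corresponds to the description of finitely generated subgroups by diagonal blocks in \cite{GLN,FGLN}. The automorphisms and the abstract commensurator of the first Grigorchuk group were determined by Grigorchuk and Sidki \cite{GS} and by R\"over \cite{Rov}. For isomorphisms between the groups $G_\omega$, and for the use of Rubin's methods in this setting, see \cite[Section~2.10]{Nek}. Conjugacy and conjugacy separability in torsion groups of this kind were studied by Leonov \cite{Leo} and by Wilson and Zalesskii \cite{WZ}. The only outside results that our proofs require are Rubin's reconstruction theorem and the fact that $G_\omega$ is a torsion group.

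\section{Proof of Theorem~\ref{t:main}}

Throughout, each of $b,c,d$ occurs infinitely often in $\omega$. We do not assume aperiodicity until Section~\ref{s:general}.

\subsection{Sections and the congruence topology}

The facts in this subsection are of a standard kind (compare \cite{BGS}). We include the proofs because we need them for arbitrary $\omega$.

Let $W$ be the compact group of all automorphisms of $T=\{0,1\}^*$, acting on the left. Closures are taken in $W$. The \emph{section} of $g\in W$ at $v\in T$ is defined by $g(vw)=g(v)\,g|_v(w)$. We have $(gh)|_v=g|_{h(v)}h|_v$, and hence
\begin{equation}\label{e:conj}
 (tht^{-1})|_{t(v)}=t|_{h(v)}\;h|_v\;(t|_v)^{-1}.
\end{equation}
An element is \emph{active} if it exchanges the vertices $0$ and $1$. For $H\leq W$, put
\[
 H|_v=\{h|_v: h\in H,\ h(v)=v\}.
\]
Then $(H|_v)|_w=H|_{vw}$ and $(tHt^{-1})|_{t(v)}=t|_v\,H|_v\,(t|_v)^{-1}$. For $Q\leq W$, let $Q^{[k]}$ be the group of automorphisms that fix level $k$ pointwise and have all their sections at that level in $Q$. The groups $W^{[k]}$ form a basis of neighbourhoods of $1$.

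Let $G_n=\gen{a,b^{(n)},c^{(n)},d^{(n)}}$, so that $G_0=G_\omega$. The homomorphism $s\mapsto s^{(n)}$ is injective, and we use it to regard $B$ as a subgroup of $G_n$. From $s=(\beta_n(s),s)$ and $asa=(s,\beta_n(s))$, we see that the sections at level $k$ of elements of $G_n$ lie in $G_{n+k}$, that $G_n|_v=G_{n+|v|}$, and that $G_n$ is transitive on every level. The first-level sections of a reduced word of length $\ell$ have length at most $(\ell+1)/2$. This gives the \emph{contraction property}: all sufficiently deep sections of a given $g\in G_n$ belong to $\{a\}\cup B$.

For $g\in G_n$, let $\pi(g)\in B$ be the product of the letters from $B$ in a word representing $g$. The parity of the number of active sections at a given level is a homomorphism on $W$. Evaluating it on the generators, we find that $g$ has an even number of active sections at level $k+1$ if and only if $\pi(g)\in\gen{\omega_{n+k}}$. Two values of $k$ with different $\omega_{n+k}$ therefore determine $\pi(g)$. So $\pi$ is well defined and extends to a continuous homomorphism $\cl{G_n}\to B$. It satisfies
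\begin{equation}\label{e:pi}
 \pi(g)=\pi(g|_0)\,\pi(g|_1).
\end{equation}

We write $[x,y]=x^{-1}y^{-1}xy$. For $n\geq1$, let $D_n$ and $K_n$ be the normal closures in $G_n$ of $\omega_{n-1}$ and of $\tau_n=(a\omega_{n-1})^2$ respectively; thus $K_n\leq D_n$. Two remarks will be used repeatedly. A normal subgroup of $G_n$ that contains $(1,g)$ or $(g,1)$ contains $N^{[1]}$, where $N$ is the normal closure of $g$ in $G_{n+1}$. A subgroup of $G_n$ that contains $Q^{[k]}$, with $Q$ open in $G_{n+k}$, is open in $G_n$.

\begin{lemma}\label{l:K}
\leavevmode
\begin{enumerate}
\item\label{i:branch} For $n\geq1$, we have $D_n^{[1]}\leq G_{n-1}$ and $K_{n+1}^{[1]}\leq[K_n,G_n]$. Hence $K_{n+k}^{[k]}\leq G_n$ for all $n\geq0$ and $k\geq1$.
\item\label{i:K} If $\omega_{n-1}\neq\omega_n$, then $K_n$ consists of the inactive $g\in G_n$ such that $\pi(g|_0)=\pi(g|_1)\in\gen{\omega_{n-1}}$.
\item\label{i:open} $K_n$ is open in $G_n$ for every $n\geq 1$.
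\item\label{i:member} If $y\in\cl{G_n}$ and all sections of $y$ at level $k$ lie in $G_{n+k}$, then $y\in G_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=\omega_{n-1}$ and $s=\omega_n$.

\ref{i:branch} The first inclusion holds because $r=(1,r)$ in $G_{n-1}$. For the second we compute in $G_n$, where $s=(1,s)$. If $r\neq s$, then $r=(a,r)$, so $\tau_n=(ra,ar)$ and $[\tau_n,s]=(1,r\tau_{n+1}r)$. If $r=s$, then $\tau_n=(s,s)$ and $[\tau_n,s']=(\tau_{n+1}^{-1},1)$ for $s'\in B\setminus\gen s$.

\ref{i:K} The set $K'$ described in the statement is a normal subgroup containing $\tau_n$, so $K_n\leq K'$. As $r$ is central modulo $K_n$, we have $G_n=K_n\gen r\gen{a,s}$. The inactive elements of $\gen r\gen{a,s}$ are the elements $r^e(s^i,s^j)$ with $e,i,j\in\{0,1\}$. The values of $\pi$ on the two sections of such an element are $s^i$ and $r^es^j$, so it belongs to $K'$ only if $e=i=j=0$. Hence $K'=K_n$.

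\ref{i:open} Choose $m>n$ with $\omega_{m-1}\neq\omega_m$. Then $K_m$ is open by \ref{i:K}, and $K_n$ contains $K_m^{[m-n]}$.

\ref{i:member} We may assume that $k\geq1$. If $g\in G_n$ is close enough to $y$, then $g^{-1}y$ fixes level $k$, and its sections there are elements of $G_{n+k}$ close to $1$. Thus $g^{-1}y\in K_{n+k}^{[k]}\leq G_n$.
\end{proof}

In particular, $G_n$ is a branch group.

\begin{lemma}\label{l:CSP}
Every non-trivial normal subgroup of $G_n$ is open. Consequently, the profinite topology of $G_n$ is the topology induced by $W$.
\end{lemma}

\begin{proof}
We first show that $[K_m,D_m]$ is open in $G_m$ for all $m\geq1$. If $\omega_{m-1}=\omega_m$, then $D_m\geq D_{m+1}^{[1]}$, so $[K_m,D_m]\geq[K_{m+1},D_{m+1}]^{[1]}$. We may therefore assume that $r=\omega_{m-1}$ and $s=\omega_m$ are different. Put $\tau=\tau_{m+1}=(as)^2$. Taking commutators of $(1,\tau)\in K_m$ with $r=(a,r)$ and $ara=(r,a)$, we see that $[K_m,D_m]\geq R^{[1]}$, where $R$ is the normal closure of $[\tau,r]$ and $[\tau,a]$ in $G_{m+1}$. Both $a$ and $s$ invert $\tau$, so $[\tau,s]=[\tau,a]\in R$. Thus $\tau$ is central modulo $R$, and $R\geq[K_{m+1},G_{m+1}]\geq K_{m+2}^{[1]}$ is open.

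Now let $N$ be normal in $G_n$ and let $g\in N$ lie in $W^{[k]}\setminus W^{[k+1]}$. Choose $v$ of level $k$ with $g|_v$ active, and put $m=n+k+1$. Given $x\in K_m$ and $y\in D_m$, let $\hat x\in G_n$ act as $x$ below $v0$ and trivially elsewhere, and let $h\in G_n$ fix $v$ with $h|_v=(y,1)$. The element $[g,\hat x]\in N$ is supported below $v$ and acts as $x$ below $v0$. Hence $[[g,\hat x],h]$ acts as $[x,y]$ below $v0$ and trivially elsewhere. By level-transitivity, $N\geq[K_m,D_m]^{[k+1]}$.
\end{proof}

\subsection{Sections of finitely generated subgroups}

Call a subgroup of $G_n$ \emph{basic} if it is $G_n$ itself, or is conjugate in $G_n$ to $\gen a$ or to a subgroup of $B$. If $H$ is basic, then so is every $H|_v$.

\begin{prop}\label{p:basic}
Let $H\leq G_n$ be finitely generated. Then $H|_v$ is basic for all sufficiently long $v$. In particular, for such $v$, the group $H|_v$ is either finite or equal to $G_{n+|v|}$.
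\end{prop}

\begin{proof}
A \emph{diagram} is a finite connected graph, possibly with loops and multiple edges, whose edges are labelled by elements of $\{a\}\cup B\subseteq G_n$. All labels have square $1$, so the edges need no orientation. The \emph{value} of a path is the product of its labels, written from right to left. The values of the closed paths at a vertex form a subgroup, whose conjugacy class does not depend on the vertex. We say that the diagram represents the subgroups in this class. A wedge of cycles represents $H$. Let $\nu(H)$ be the least number of vertices of a diagram representing $H$. We argue by induction on $\nu(H)$, for all $n$ simultaneously.

If $\nu(H)=1$, then $H$ is basic or conjugate to $\gen{a,s}$ with $s\in B\setminus\{1\}$. Both first-level section groups of $\gen{a,s}$ are equal to $\gen{\beta_n(s),s}$. Once we have passed an occurrence of $s$ in $\omega$, the section groups are therefore basic.

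Suppose that $\nu(H)\geq2$, and let $\Gamma$ be a minimal diagram, with vertex set $V$. Two vertices joined by a path of value $1$ can be identified without changing the subgroups represented. Hence no two distinct vertices of $\Gamma$ are joined by such a path.

Moreover, every vertex $p$ meets an edge labelled $a$. Otherwise, take an edge at $p$ that is not a loop, let $s\in B$ be its label, and multiply by $s$ the labels of all non-loop edges at $p$. Since $B$ is abelian, this does not change the values of closed paths at the other vertices. It creates a non-loop edge labelled $1$, contradicting minimality. These two observations show that each vertex $p$ is joined by $a$-edges to exactly one vertex $\alpha(p)$, possibly $p$ itself. The map $\alpha\colon V\to V$ satisfies $\alpha^2=\mathrm{id}$.

Form a graph on $V\times\{0,1\}$ as follows: an edge of $\Gamma$ from $p$ to $q$ labelled $g$ gives, for $i=0,1$, an edge from $(p,i)$ to $(q,g(i))$ labelled $g|_i$. By the product rule for sections, each of $H|_0$ and $H|_1$ is represented by a connected component of this graph. The edges that come from $a$-edges have label $1$ and join $(p,0)$ to $(\alpha(p),1)$. Contract them, and identify $(p,1)$ with $p$. The result is a graph $\Gamma'$ on $V$ in which each edge $\{p,q\}$ of $\Gamma$ with label $s\in B$ gives rise to
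\[
 \text{an edge $\{p,q\}$ labelled $s$}\qquad\text{and}\qquad
 \text{an edge $\{\alpha(p),\alpha(q)\}$ labelled $\beta_n(s)$},
\]
and there are no other edges.

It follows that $\nu(H|_i)\leq\nu(H)$. Suppose that equality holds. Then $\Gamma'$ is connected and is a minimal diagram for $H|_i$. By connectedness, $\Gamma$ has a non-loop edge with a label $s\in B$. For any such edge, minimality of $\Gamma'$ gives $\beta_n(s)\neq1$, and the edge persists in $\Gamma'$ with the same label. So if equality holds at each of the first $k$ steps along a path in $T$, then $s\notin\{1,\omega_n,\dots,\omega_{n+k-1}\}$. This is impossible when $k$ is so large that all three letters occur in this list. Hence every vertex of level $k$ has a prefix $u$ with $\nu(H|_u)<\nu(H)$, and the induction hypothesis applies to these finitely many groups $H|_u$.
\end{proof}

\subsection{Case of conjugacy equations}

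We begin with the automorphisms of $T$ that conjugate an element of $B$ into one of our groups. We will use the following observation. If $s,s'\in B\setminus\{1\}$ and $u\in W$ conjugates $s^{(n)}$ to $s'^{(m)}$, then $u$ is inactive. Indeed, $s^{(n+1)}$ is non-trivial and inactive, so it is conjugate to neither $1$ nor $a$.

\begin{lemma}\label{l:spine}
Let $s\in B\setminus\{1\}$ and $t\in W$ satisfy $ts^{(n)}t^{-1}\in G_m$. Then there is $s'\in B\setminus\{1\}$ such that, for all large $k$, the section $t|_{1^k}$ conjugates $s^{(n+k)}$ to $s'^{(m+k)}$, and $\beta_{n+k}(s)=\beta_{m+k}(s')$. If $m=n$, then $s'=s$.
\end{lemma}

\begin{proof}
By \eqref{e:conj} and contraction, for some $k$ the element $u=t|_{1^k}$ conjugates $s^{(n+k)}$ into $\{a\}\cup B\subseteq G_{m+k}$. The conjugate is non-trivial and inactive, so it is $s'^{(m+k)}$ with $s'\neq1$. Now $u$ is inactive, $u|_0$ conjugates $\beta_{n+k}(s)$ to $\beta_{m+k}(s')$, and $u|_1$ conjugates $s^{(n+k+1)}$ to $s'^{(m+k+1)}$. The first assertion follows by induction. For the second, take a large $k$ with $\omega_{n+k}=s$.
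\end{proof}

\begin{prop}\label{p:rigid}
Let $t\in W$ satisfy $tG_nt^{-1}=G_m$.
\begin{enumerate}
\item\label{i:periodic} If $m\neq n$, then $\omega$ is eventually periodic.
\item\label{i:inner} If $m=n$, then $t|_v\in G_{n+|v|}$ for all sufficiently long $v$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{i:periodic} The map $\theta\colon s\mapsto s'$ of Lemma~\ref{l:spine} is a permutation of $\{b,c,d\}$, and $\omega_{m+k}=\theta(\omega_{n+k})$ for large $k$. So $6|m-n|$ is an eventual period of $\omega$.

\ref{i:inner} Each $t|_v$ normalizes $G_{n+|v|}$. By \eqref{e:conj} and level-transitivity, if one section of $t$ at level $k$ lies in $G_{n+k}$, then all of them do. It thus suffices to find a single $v$ with $t|_v\in G_{n+|v|}$. For this purpose we may replace $t$ by one of its sections, changing $n$ accordingly, and we may multiply $t$ on the left by an element of $B$.

By Lemma~\ref{l:spine}, we can assume that $t$ centralizes $B\leq G_n$. Then $t=(t_0,t_1)$, where $t_0$ commutes with $a$ and $t_1$ centralizes $B\leq G_{n+1}$. Consequently,
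\begin{equation}\label{e:step}
 t_1at_1^{-1}=uau^{-1},\qquad\text{where } u=t_1t_0^{-1}=(tat^{-1})|_0\in G_{n+1}.
\end{equation}
Passing to $t_1$, we can therefore assume in addition that $tat^{-1}=gag^{-1}$ for some $g\in G_n$. Multiplying $t$ and $g$ on the left by an element of $B$, and $g$ on the right by $a$ if necessary, we bring $g$ to the form
\begin{equation}\label{e:form}
 g=as_1as_2\cdots as_\ell,\qquad s_i\in B\setminus\{1\}.
\end{equation}
We use induction on $\ell$. If $\ell=0$, then $t$ centralizes $G_n$. This forces $t=1$, because $G_n$ has non-trivial elements supported below any given vertex.

Let $\ell\geq1$ and write $(r_1,\dots,r_{2\ell})=(s_1,\dots,s_\ell,s_\ell,\dots,s_1)$. Then $tat^{-1}=ar_1ar_2\cdots ar_{2\ell}a$, so the element $u$ of \eqref{e:step} is
\[
 u=\beta_n(r_1)\,r_2\,\beta_n(r_3)\,r_4\cdots\beta_n(r_{2\ell-1})\,r_{2\ell}.
\]
Each $s_i$ occupies one odd and one even position in the list $(r_j)$. We replace $(t,g)$ by $(t_1,u)$. If no $s_i$ equals $\omega_n$, then $u$ has the form \eqref{e:form}, with the letters $s_i$ permuted. If some $s_i$ equals $\omega_n$, then one of the factors $\beta_n(r_j)$ is trivial, and bringing $u$ to the form \eqref{e:form} decreases $\ell$. The second case must eventually occur, since $s_1$ appears infinitely often in $\omega$.
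\end{proof}

The next proposition says that solutions in $\cl{G_n}$ of a finite system of conjugacy equations can be approximated by solutions in $G_n$.

\begin{prop}\label{p:conj}
Let $M\leq G_n$ be finitely generated, and let $x\in\cl{G_n}$ satisfy $xMx^{-1}\leq G_n$. Then $x$ is a limit of elements $y\in G_n$ such that $x^{-1}y$ centralizes $M$.
\end{prop}

\begin{proof}
By \eqref{e:conj}, the hypotheses pass from $(M,x)$ to every pair $(M|_v,x|_v)$. We first explain how to assemble solutions for these pairs. Let $k\geq1$ and let $Q\leq K_{n+k}$ be an open normal subgroup of $G_{n+k}$. Suppose that for every $v$ of level $k$,
\begin{equation}\label{e:local}
 \text{some $z_v\in\cl Q$ centralizes $M|_v$ and satisfies $x|_v\,z_v\in G_{n+k}$.}
\end{equation}
Choose one vertex $v$ in each $M$-orbit of level $k$, and define $z\in W^{[k]}$ by
\[
 z|_{h(v)}=h|_v\,z_v\,(h|_v)^{-1}\qquad(h\in M).
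\]
This is well defined because $z_v$ centralizes $M|_v$. By \eqref{e:conj}, $z$ centralizes $M$. Also $z\in(\cl Q)^{[k]}\leq\cl{G_n}$. Put $y=xz$. Its sections at the chosen vertices lie in $G_{n+k}$. Since $yhy^{-1}=xhx^{-1}\in G_n$ for $h\in M$, formula \eqref{e:conj} shows that the same holds at every vertex of level $k$. By Lemma~\ref{l:K}\ref{i:member}, we have found $y\in G_n$ such that $x^{-1}y$ centralizes $M$ and lies in $(\cl Q)^{[k]}$.

As $Q$ can be taken arbitrarily small, the proposition holds for $(M,x)$ as soon as it holds for all pairs $(M|_v,x|_v)$ at some level. By Proposition~\ref{p:basic}, we may assume that $M$ is basic. We may also replace $(M,x)$ by $(g^{-1}Mg,xg)$ with $g\in G_n$. Three cases remain.

If $M=1$, there is nothing to prove. The case $M=\gen a$ follows, since its first-level section groups are trivial.

Suppose that $M=G_n$. The group $xMx^{-1}\leq G_n$ is finitely generated and all its section groups are infinite. By Proposition~\ref{p:basic}, $x|_v$ normalizes $G_{n+|v|}$ for all long $v$. Proposition~\ref{p:rigid}\ref{i:inner} and Lemma~\ref{l:K}\ref{i:member} give $x\in G_n$.

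Finally, suppose that $1\neq M\leq B$, and fix $s\in M\setminus\{1\}$. There are arbitrarily large $k$ with $\omega_{n+k-1}=s\neq\omega_{n+k}$. We verify \eqref{e:local} for such $k$, with $Q=K_{n+k}$. This suffices, because the resulting $y$ agrees with $x$ on level $k$. For $v\neq1^k$ we have $M|_v\leq\gen a$, and the first case applies. By Lemma~\ref{l:spine}, if $k$ is large, $u=x|_{1^k}$ centralizes $M|_{1^k}$, which is the copy of $M$ in $B\leq G_{n+k}$. In this group $s=(a,s)$, so $u$ is inactive and $u|_0$ commutes with $a$. The two first-level sections of $u|_0$ are then equal, and \eqref{e:pi} gives $\pi(u|_0)=1$. Let $r=\pi(u|_1)$, viewed as an element of $B\leq G_{n+k}$. The element $u^{-1}r$ is inactive, and $\pi$ is trivial on both of its first-level sections. These are open conditions, so $u^{-1}r\in\cl{K_{n+k}}$ by Lemma~\ref{l:K}\ref{i:K}. Since $B$ is abelian, $z_{1^k}=u^{-1}r$ satisfies \eqref{e:local}.
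\end{proof}

\subsection{Case of arbitrary double cosets}\label{s:general}

In this subsection $\omega$ is not eventually periodic, and $G=G_0$. The \emph{cone} $C_v$ is the set of sequences in $\partial T=\{0,1\}^{\mathbb N}$ that begin with $v$. For a clopen set $U\subseteq\partial T$, let $G[U]$ be the subgroup of elements of $G$ that act trivially outside $U$. If $U$ is a union of cones of level $n\geq1$, then the product of the copies of $K_n$ on these cones has finite index in $G[U]$. Thus $G[U]$ is finitely generated, and its subgroups of finite index are open in it by Lemma~\ref{l:CSP}. For disjoint $U$ and $U'$, the group $G[U]\times G[U']$ has finite index in $G[U\cup U']$. If $P$ has finite index in $G[U]$, Proposition~\ref{p:basic} gives
\begin{equation}\label{e:full}
 P|_v=G_{|v|}\qquad\text{for all sufficiently long $v$ with $C_v\subseteq U$.}
\end{equation}

\begin{lemma}\label{l:normal}
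Let $P$ have finite index in $G[U]$ and let $N$ be normal in $P$. Then $N$ is a subgroup of finite index of $G[U']$ for some clopen set $U'\subseteq U$, possibly empty.
\end{lemma}

\begin{proof}
Partition $U$ into cones $C_v$ satisfying \eqref{e:full}, and let $U'$ be the union of those in which $N$ moves a point. Then $N\leq G[U']$. For a cone $C_v\subseteq U'$ of the partition, some $g\in N$ maps a cone $C_u\subseteq C_v$ off itself. For $x,y\in P\cap G[C_u]$ we have $[x,y]=[[g,x],y]\in N$. A finitely generated torsion group has finite abelianization, so $N$ contains a subgroup of finite index of $G[C_u]$. By \eqref{e:full}, the same is true for all descendants of $v$ at the level of $u$. Hence $N$ contains a subgroup of finite index of $G[C_v]$.
\end{proof}

We use Rubin's theorem \cite{Rub} in the following form. Call a group of homeomorphisms of a Cantor space \emph{locally dense} if, for every open set $O$ and every $\xi\in O$, the orbit of $\xi$ under the subgroup acting trivially outside $O$ is dense in a neighbourhood of $\xi$. Then every isomorphism between two locally dense groups is conjugation by a homeomorphism of the underlying spaces.

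\begin{lemma}\label{l:comm}
Let $U,U'$ be non-empty clopen sets, and let $\varphi\colon P\to P'$ be an isomorphism between subgroups of finite index of $G[U]$ and $G[U']$. Then $\varphi$ is conjugation by a homeomorphism $t\colon U\to U'$. Moreover, for every sufficiently long $v$ with $C_v\subseteq U$, there are a vertex $v'$ with $|v'|=|v|$ and an element $t_v\in G_{|v|}$ such that $t(v\xi)=v'\,t_v(\xi)$ for all $\xi\in\partial T$.
\end{lemma}

\begin{proof}
For $C_v\subseteq U$, the group $P\cap G[C_v]$ acts on $C_v$ as a subgroup of finite index of $G_{|v|}$. Its closure is open in the compact transitive group $\cl{G_{|v|}}$, so its orbit closures are open. Thus $P$ is locally dense on $U$, as is $P'$ on $U'$, and Rubin's theorem provides $t$.

A \emph{block} for a group is a non-empty clopen set that every element maps either to itself or to a disjoint set. We claim that a block $C$ for $G_n$ that meets both $C_0$ and $C_1$ is all of $\partial T$. Let $C$ be a union of cones of level $k\geq1$. After translating, we may assume that $C\supseteq C_{1^k}$. The setwise stabilizer $S$ of $C$ in $G_n$ contains $G_n\cap W^{[k]}$ and $B$. By level-transitivity it also contains an active element. So $S$ maps onto the abelianization of the finite $2$-group $G_n/(G_n\cap W^{[k]})$, and therefore $S=G_n$. This proves the claim.

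Cones in $U$ are blocks for $P$, so their images under $t$ are blocks for $P'$. Let $v$ be long and let $C_{v'}$ be the smallest cone containing $t(C_v)$. By uniform continuity, $v'$ is long as well, so $P'|_{v'}=G_{|v'|}$ by \eqref{e:full}. The claim gives $t(C_v)=C_{v'}$. The same holds for all descendants of $v$, and a cone has only one partition into two cones. It follows that $t(v\xi)=v'\,t_v(\xi)$ with $t_v\in W$. This element conjugates $P|_v=G_{|v|}$ onto $P'|_{v'}=G_{|v'|}$. By Proposition~\ref{p:rigid}, $|v'|=|v|$, and the sections of $t_v$ at level $k$ belong to $G_{|v|+k}$ for all large $k$. Passing to a deeper level finishes the proof.
\end{proof}

A \emph{system of level $n$} is a finite set $E$ of equations in variables $(x_v)_{|v|=n}$, each of the form
\[
 x_v=1\qquad\text{or}\qquad x_w=gx_vg^{-1},\quad g\in G_n.
\]
For $k\geq n$, let $G(E,k)$ be the group of all $x\in G\cap W^{[k]}$ whose sections at level $n$ satisfy $E$. If $n\leq m\leq k$, then by \eqref{e:conj} the group $G(E,k)$ is also defined by a system of level $m$.

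\begin{prop}\label{p:structure}
For every finitely generated $H\leq G$, there is a system $E$ such that $G(E,k)$ is a subgroup of finite index of $H$ for all large $k$.
\end{prop}

\begin{proof}
We are free to replace $H$ by a subgroup of finite index, and will do so finitely many times. Given a clopen set $U$, we can thereby arrange that $H\leq K_m^{[m]}$, where $U$ is a union of cones of level $m$. For $h\in H$, the map $h^U$ that agrees with $h$ on $U$ and is trivial elsewhere then lies in $G[U]$, and $h\mapsto h^U$ is a homomorphism. Call $U$ \emph{full} if its image $H^U$ has finite index in $G[U]$. This notion is not affected by the replacements.

By Proposition~\ref{p:basic}, we may assume that $H$ acts trivially outside a union of disjoint full cones $A_1,\dots,A_r$.

We first construct full sets $U_j\subseteq A_1\cup\dots\cup A_j$ such that every element of $H$ that is trivial on $U_j$ is trivial on $A_1\cup\dots\cup A_j$. Start with $U_0=\varnothing$. Given $U_j$, let $N$ be the kernel of $h\mapsto h^{U_j}$ and put $A=A_{j+1}$. The group $N^A$ is normal in $H^A$. By Lemma~\ref{l:normal}, it has finite index in $G[U']$ for some clopen $U'\subseteq A$. Set $U_{j+1}=U_j\cup U'$. An element that is trivial on $U_{j+1}$ belongs to $N$, and hence is trivial on $A$. The image of $H$ in $G[U_j]\times G[U']$ projects onto a subgroup of finite index of the first factor and contains a subgroup of finite index of the second. So $U_{j+1}$ is full.

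Let $U=U_r$, so that $h\mapsto h^U$ is injective. For each $A=A_j$, we have a surjective homomorphism $\psi\colon H^U\to H^A$ given by $h^U\mapsto h^A$. By Lemma~\ref{l:normal}, its kernel has finite index in $G[U\setminus V]$ for some clopen $V\subseteq U$. Put $P=H^U\cap G[V]$. Then $P\times\ker\psi$ has finite index in $H^U$, so $\psi$ maps $P$ isomorphically onto a subgroup of finite index of $G[A]$. In particular, $V\neq\varnothing$. Let $t\colon V\to A$ be the homeomorphism given by Lemma~\ref{l:comm}. After passing to a subgroup of finite index once more, $t$ conjugates the action of each $h\in H$ on $V$ to its action on $A$.

Now take $n$ large and assume that $H\leq K_n^{[n]}$. For every $w$ of level $n$ with $C_w\subseteq A_1\cup\dots\cup A_r$, we have found an equation $x_w=t_vx_vt_v^{-1}$, with $|v|=n$, $C_v\subseteq U$ and $t_v\in G_n$, that is satisfied by the sections of all elements of $H$. For every other $w$ of level $n$, they satisfy $x_w=1$. Let $E$ be this system and let $L\geq H$ be its group of solutions in $K_n^{[n]}$. The map $x\mapsto x^U$ is injective on $L$. For large $k$, we have $G\cap W^{[k]}\leq K_n^{[n]}$ and, because $U$ is full, $G[U]\cap W^{[k]}\leq H^U$. Therefore $G(E,k)=L\cap W^{[k]}=H\cap W^{[k]}$.
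\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $H,H'\leq G$ be finitely generated. By Lemma~\ref{l:CSP}, we have to show that $HH'$ is closed in $G$ for the topology induced by $W$. If $H_0\leq H$ and $H_0'\leq H'$ have finite index, then $HH'$ is a finite union of sets $hH_0H_0'h'$. By Proposition~\ref{p:structure}, we may therefore assume that $H=G(E,k)$ and $H'=G(E',k)$, where $E$ and $E'$ have the same level $n$, with $1\leq n\leq k$.

Let $g\in G$ lie in the closure of $HH'$; in particular, $g\in W^{[k]}$. By compactness, there is $x\in\cl H$ with $x^{-1}g\in\cl{H'}$. The elements $x_v=x|_v\in\cl{G_n}$ satisfy $E$, and the elements $x_v^{-1}g|_v$ satisfy $E'$. Together these conditions form a finite set $\Sigma$ of equations of the form
\[
 x_v=p\qquad\text{or}\qquad x_w=px_vq,\qquad p,q\in G_n.
\]

We claim that $\Sigma$ has solutions $(y_v)$ in $G_n$ arbitrarily close to $(x_v)$. Join $v$ and $w$ by an edge for each equation of the second kind. The connected components of the resulting graph can be treated separately. If a component carries an equation of the first kind, then all of its $x_v$ already lie in $G_n$. Otherwise, choose a vertex $v$ in it and use a spanning tree to express the other variables as $x_w=p_wx_vq_w$. The remaining equations take the form $x_vq_ix_v^{-1}=p_i$, for finitely many $p_i,q_i\in G_n$. Proposition~\ref{p:conj}, applied to the group generated by the $q_i$, proves the claim.

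Let $y\in W^{[n]}$ have sections $y_v$. If the approximation is good enough, then $y\in W^{[k]}$ and $x^{-1}y\in(\cl{K_n})^{[n]}\leq\cl G$. By Lemma~\ref{l:K}\ref{i:member}, $y\in G$. Since $(y_v)$ solves $\Sigma$, we have $y\in H$ and $y^{-1}g\in H'$. Thus $g\in HH'$.
\end{proof}

\section{Direct powers and periodic sequences}

\subsection{Direct powers and twisted conjugacy}

Double coset separability passes to subgroups, because the profinite topology of a subgroup is at least as fine as the induced one. It also passes from a subgroup $A$ of finite index to the ambient group. Indeed, $HH'$ is a finite union of two-sided translates of $(H\cap A)(H'\cap A)$, and profinitely closed subsets of $A$ are closed in the ambient group.

\begin{proof}[Proof of Theorem~\ref{t:powers}]
(i) Let $k\geq1$ and let $\omega'$ be obtained by placing $k$ arbitrary letters in front of $\omega$. Theorem~\ref{t:main} applies to $G_{\omega'}$. By Lemma~\ref{l:K}, this group contains the direct product of $2^k$ copies of a subgroup of finite index of $G$. The remarks above show that $G^{2^k}$ is double coset separable, and hence so are the smaller powers.

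(ii) The diagonal $\Delta\leq G\times G$ and the group $P=\{(\varphi(h),\psi(h)):h\in L\}$ are finitely generated. The set in question is the preimage of the closed set $P\,(g,1)\,\Delta$ under the continuous map $x\mapsto(x,1)$. If $L\leq G$ and both homomorphisms are the inclusion, we find that the conjugacy classes of $L$ are closed in $G$, and therefore in the profinite topology of $L$.
\end{proof}

\subsection{Necessity of aperiodicity}

For completeness, we record the elementary obstruction that self-similarity produces. We make no claim of novelty for it, and refer to \cite{DR} for a study of non-closed products. Together with Theorem~\ref{t:main}, it determines which torsion groups $G_\omega$ are double coset separable.

\begin{prop}\label{p:periodic}
Suppose that each of $b,c,d$ occurs infinitely often in $\omega$ and that $\omega$ is eventually periodic. Then $G_\omega$ is not double coset separable.
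\end{prop}

\begin{proof}
Choose $n,p\geq1$ with $\omega_{j+p}=\omega_j$ for all $j\geq n-1$. Then $K=K_n$ is equal to $K_{n+p}$. For $x\in K$, let $\iota(x)\in K$ act as $x$ below $0^p$ and trivially elsewhere. Embed $K\times K$ in $G_\omega$ using two vertices of level $n$, and consider the finitely generated subgroups
\[
 H=\{(\iota(x),x):x\in K\},\qquad H'=\{(x,x):x\in K\}.
\]
A pair $(1,g)$ belongs to $HH'$ if and only if $g=x\,\iota(x)^{-1}$ for some $x\in K$.

Take $g\in K\setminus\{1\}$ supported below the vertex $1$. For $x_j=g\,\iota(g)\cdots\iota^j(g)$ we have $x_j\,\iota(x_j)^{-1}\to g$. By Lemma~\ref{l:CSP}, $(1,g)$ lies in the profinite closure of $HH'$. On the other hand, a solution $x\in K$ of $x=g\,\iota(x)$ would satisfy $x|_{0^{pj}}=x$ for all $j$. By contraction, the sections of $x$ along $000\cdots$ are eventually trivial. This gives $x=1$ and $g=1$, a contradiction.
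\end{proof}

\begin{thebibliography}{FGLN}

\bibitem[BGS]{BGS} L.~Bartholdi, R.~I. Grigorchuk and Z.~\v{S}uni\'{k}, \emph{Branch groups}, Handbook of Algebra, Vol.~3, North-Holland, 2003, 989--1112.

\bibitem[DR]{DR} D.~D'Angeli and E.~Rodaro, \emph{Non-closed products in branch and weakly branch groups}, preprint (2026), arXiv:2611.14127.

\bibitem[FGLN]{FGLN} D.~Francoeur, R.~I. Grigorchuk, P.-H. Leemann and T.~Nagnibeda, \emph{On the structure of finitely generated subgroups of branch groups}, preprint (2024).

\bibitem[FL]{FL} D.~Francoeur and P.-H. Leemann, \emph{Subgroup induction property for branch groups}, preprint (2020).

\bibitem[Ga]{Garrido} A.~Garrido, \emph{Abstract commensurability and the Gupta--Sidki group}, Groups Geom. Dyn. \textbf{10} (2016), 523--543.

\bibitem[GR]{GR} R.~Gitik and E.~Rips, \emph{On separability properties of groups}, Internat. J. Algebra Comput. \textbf{5} (1995), 703--717.

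\bibitem[Gr]{Gri} R.~I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem[GLN]{GLN} R.~I. Grigorchuk, P.-H. Leemann and T.~Nagnibeda, \emph{Finitely generated subgroups of branch groups and subdirect products of just infinite groups}, Izv. Math. \textbf{85} (2021), 1128--1145.

\bibitem[GS]{GS} R.~I. Grigorchuk and S.~N. Sidki, \emph{The group of automorphisms of a $3$-generated $2$-group of intermediate growth}, Internat. J. Algebra Comput. \textbf{14} (2004), 667--676.

\bibitem[GW]{GW} R.~I. Grigorchuk and J.~S. Wilson, \emph{A structural property concerning abstract commensurability of subgroups}, J. London Math. Soc. (2) \textbf{68} (2003), 671--682.

\bibitem[LW]{LW} J.~C. Lennox and J.~S. Wilson, \emph{On products of subgroups in polycyclic groups}, Arch. Math. (Basel) \textbf{33} (1979), 305--309.

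\bibitem[L]{Leo} Yu.~G. Leonov, \emph{Conjugacy problem in a class of $2$-groups}, Math. Notes \textbf{64} (1998), 496--505.

\bibitem[Ne]{Nek} V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. \textbf{117}, Amer. Math. Soc., 2005.

\bibitem[Ni]{Niblo} G.~A. Niblo, \emph{Separability properties of free groups and surface groups}, J. Pure Appl. Algebra \textbf{78} (1992), 77--84.

\bibitem[RZ]{RZ} L.~Ribes and P.~A. Zalesskii, \emph{On the profinite topology on a free group}, Bull. London Math. Soc. \textbf{25} (1993), 37--43.

\bibitem[Ro]{Rov} C.~E. R\"over, \emph{Abstract commensurators of groups acting on rooted trees}, Geom. Dedicata \textbf{94} (2002), 45--61.

\bibitem[Ru]{Rub} M.~Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

\bibitem[S]{Sta} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

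\bibitem[WZ]{WZ} J.~S. Wilson and P.~A. Zalesskii, \emph{Conjugacy separability of certain torsion groups}, Arch. Math. (Basel) \textbf{68} (1997), 441--449.

\end{thebibliography}

\end{document}
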